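# Global Rectilinearisation Preserving the Smooth Locus for Generalised Quasianalytic Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A$ be a collection of generalised quasianalytic algebras in the sense of Rolin and Servi. We prove that sets and functions on a cube which are definable in $\mathbb R_{\mathcal A}$ can be rectilinearised by one finite sequence of global blow-ups of class $\mathcal A$. This sequence is an isomorphism over any prescribed definable open set where the data are smooth and have locally constant sign. The units have generalised asymptotic expansions. They are of class $\mathcal A$ if $\mathcal A$ consists of convergent series, or if the open set is replaced by a suitable dense open subset. As a consequence, every compact subanalytic set has a global smoothing, in the sense of Bierstone and Parusiński, which preserves its entire smooth part of top dimension.

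## 1 Introduction

In [RS] Rolin and Servi attach an o-minimal structure $\mathbb R_{\mathcal A}$ to a collection $\mathcal A$ of generalised quasianalytic algebras. They prove quantifier elimination for it, together with an analogue of Hironaka's Rectilinearisation Theorem [H]. Our aim is to make the latter result global, without modifying the points at which the data are already smooth.

The theorem in [RS] covers a neighbourhood of a point by finitely many overlapping charts. Each chart is a composition of local blow-ups, ramifications and coordinate changes, and turns a given definable function into a monomial times a unit. The centres may pass through points where the function is smooth and nonzero.

The rectilinearisation theorems of Belotto da Silva and Bierstone [BB] for smooth quasianalytic classes also use local blow-ups, as does Guénet's extension of [RS] to weakly smooth germs [G]. For generalised analytic functions, local monomialisation is proved in [MRS], and a global but weaker, stratified, form in [MPS]. Pawłucki [P] desingularises definable maps in any o-minimal structure by triangulations of finite class $\mathcal C^p$.

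The closest global result is the smoothing theorem of Bierstone and Parusiński [BP]. For a closed subanalytic set they construct a proper analytic map from a manifold, which is a trivial covering over the components of *some* large smooth open subset $U$. They state their belief that one cannot in general take for $U$ the entire smooth part of top dimension.

We work with oriented blow-ups of manifolds with corners. Theorem A gives a single sequence of global blow-ups, with centres of class $\mathcal A$ lying over the complement of a prescribed open set. Theorem B gives an embedded desingularisation of definable submanifolds for the convergent classes. It follows that, for compact subanalytic sets, the entire smooth part *can* be preserved (Corollary 2.9).

Quasianalytic classes contain no cut-off functions, so local centres cannot simply be extended. Instead we use the quantifier elimination of [RS] to reduce to a statement about continuous functions: it suffices to make finitely many of them *comparable* to monomials. This condition survives approximation, which lets us replace local centres by global ones. We choose the centres in an ambient space, one variable at a time as in Jung's method, and restrict them to a generic translate of the manifold.

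Several ingredients adapt known ideas. The approximation theorem and the separating square roots follow Efroymson [E] and Mostowski [Mo]; see [VV] for approximation by smooth definable functions. The combinatorial blow-ups are in the spirit of [DS1]. Lemma 4.6 is a Sard theorem for asymptotic critical values, as in [KOS], and Lemma 5.2 uses Tougeron's form of the implicit function theorem. Studying a smooth function through its expansion on a cusp is related to [DM] and [K].

The paper is organised as follows. Section 2 contains the setting, the statements and the application to subanalytic sets. Section 3 introduces resolvable functions and proves the approximation theorem. Section 4 treats blow-ups with centres in the boundary, and Section 5 those whose centres meet the interior. Section 6 deals with smooth functions and completes the proofs.

## 2 Setting and main results

### Quasianalytic algebras

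We fix a collection $\mathcal A$ satisfying the axioms of [RS, §2.2], with field of exponents $\mathbb K$. References to [RS] follow the numbering of the arXiv version. "Definable" means definable with parameters in $\mathbb R_{\mathcal A}$. We call $\mathcal A$ *convergent* if it is the collection of convergent power series, or that of convergent generalised power series [DS1]. These give $\mathbb R_{\rm an}$ and $\mathbb R_{\rm an^*}$.

On a quadrant $[0,\infty)^m\times\mathbb R^l$ we have *boundary coordinates* $x$ and *interior coordinates* $y$. The *logarithmic derivatives* are $x_i\partial/\partial x_i$ and $\partial/\partial y_j$. We write $f\lesssim g$ if $|f|\le C|g|$ for a constant $C$, and $f\asymp g$ if $f\lesssim g\lesssim f$.

**2.1 Definition.** A germ $f$ at the origin of a quadrant is *regular* if $f(x_1^q,\dots,x_m^q,y)\in\mathcal A_{m,l}$ for some integer $q\ge1$. The integer $q$ matters only when all exponents occurring in $\mathcal A$ are integers. A germ $f$ defined for $x_1,\dots,x_m>0$ is

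- *meromorphic* if $f=x^\alpha g$, with $\alpha\in\mathbb K^m$ and $g$ regular;
- *normal* if, moreover, $g$ is a *unit*, that is, $g(0)\neq0$;
- *weakly normal* if $f\asymp x^\alpha$ for some $\alpha\in\mathbb K^m$.

A definable function has one of these properties if its germ at every point does. At a point where $x_i\ne0$ we count $x_i$ as an interior coordinate. A map between open subsets of quadrants is a *morphism* if its components are regular and its boundary components are normal.

We use the following facts from [RS].

**(A1)** Regular germs form an algebra containing the $y_j$ and the $x_i^\alpha$, for $\alpha\in\mathbb K^{\ge0}$. They are closed under logarithmic derivatives, restriction to $x_i=0$, and $\mathbb K$-powers of positive units. Every regular germ has a regular representative. Regular functions are continuous, and are $\mathcal C^\infty$ on the interior.

**(A2)** Composition with a morphism preserves regular functions, and hence the other three classes. Indeed, ramifications and blow-up charts substitute $x^\alpha(\lambda+w)$, with $\lambda>0$, for a boundary variable. Regular germs vanishing at $0$ can then be substituted for the interior variables; compare [RS, Lemma 2.17].

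**(A3)** The implicit function theorem holds for regular germs, with respect to interior variables.

**(A4)** A nonzero regular germ has the form $x^\alpha g$, where $g$ is regular and is not identically zero on any face $x_i=0$. This is monomial division combined with quasianalyticity.

**(A5)** [RS, Theorems A and B, Corollary 5.3] The structure $\mathbb R_{\mathcal A}$ is o-minimal and polynomially bounded, with field of exponents $\mathbb K$. It eliminates quantifiers, and its definable functions are piecewise terms, in the language of ordered rings enlarged by $1/t$, the roots on $[0,1]$, and the functions $G\in\mathcal A_{m,l,1}$ on the open box $(0,1)^m\times(-1,1)^l$. All these symbols are extended by zero. Each $G$ is regular near the closed box.

Notice that $x_i\partial f/\partial x_i$ vanishes on $x_i=0$ when $f$ is regular, since otherwise $f$ would be unbounded.

**2.2 Lemma.**

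1. *A meromorphic germ $f$ can be written as $x^\alpha g$, with $g$ regular and with $\alpha_i\ge0$ whenever $f$ stays bounded as $x_i\to0$, the other variables being fixed. In particular, bounded meromorphic germs are regular, and weakly normal meromorphic germs are normal.*
2. *Let $x_i'=x_i^{a_i}u_i$, with $a_i\in\mathbb K^{>0}$ and $u_i$ positive units. Let $y'$ be regular, with $y'(0)=0$ and $\partial y'/\partial y(0)$ invertible. Then $(x,y)\mapsto(x',y')$ is a germ of isomorphism.*

*Proof.* The first statement follows from (A4). For the second we may assume $a_i=1$. Put $x_i=x_i'(u_i(0)^{-1}+w_i)$. By (A3) the equations $(u_i(0)^{-1}+w_i)u_i(x,y)=1$ and $y'(x,y)=y'$ can be solved for $(w,y)$. This gives a right inverse of the same form, which in turn has a right inverse. ∎

We use cell decomposition, definable choice, and the definable forms of partitions of unity and Tietze's theorem [D]. A *weight* on a locally closed definable set is a positive continuous definable function. Weights extend from closed subsets. A *gauge* is a weight $\omega\le1/2$ such that the sets $\{\omega\ge c\}$, $c>0$, are compact. Polynomial boundedness gives two further tools.

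**(Ł)** A definable function which is locally bounded below by positive constants is bounded below by a power of any given gauge $\omega$. To see this, consider its infimum on $\{\omega\ge c\}$ as a function of $c$. We often apply this to moduli of continuity.

**(P)** [DS2, Theorem 2.1] Let $f(b,t)$ be definable, with $t\in\mathbb R$. There are finitely many triples $(a,\theta,r)$, with $a(b),\theta(b)$ definable and $r\in\mathbb K$, with the following property. Whenever $t$ differs from all the $\theta(b)$, one of the triples satisfies $f(b,t)=a(b)|t-\theta(b)|^ru$ with $1/2<u<3/2$.

In particular, as $t\to0^+$, either $f(b,t)$ is eventually zero or $f(b,t)\sim c(b)t^r$. Here $c$ is definable and only finitely many $r$ occur.

### Manifolds and admissible transformations

**2.3 Definition.** A *manifold* is a compact definable set $M$ with a finite definable atlas, modelled on open subsets of quadrants, whose transition maps are morphisms. We require $M$ to have a *presentation*. This is an injective regular map $\varphi:M\to[0,\infty)^N$ such that each $a\in M$ is the centre of a chart of the following kind: the boundary coordinates are the $\varphi_i$ which vanish at $a$, and the interior coordinates have the form $\varphi_i-\varphi_i(a)$.

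We write $M^\circ$ for the interior. A small multiple $\rho$ of $\prod\varphi_i$ is a gauge on $M^\circ$. The cube $I=[-1,1]^n$, with coordinates $X$, has the presentation $(1\pm X_i)_i$.

**2.4 Remark.** We may raise each $\varphi_i$ to a power in $\mathbb K^{>0}$. Suppose that $\varphi_i^{-1}(0)$ is the disjoint union of two closed sets. By the Stone–Weierstrass theorem, some regular $g$ is positive on one and negative on the other. By Lemma 2.2 we may replace $\varphi_i$ by the two functions $\sqrt{g^2+\varphi_i}\pm g$, whose product is $\varphi_i$.

We can therefore make all the sets $\varphi_i^{-1}(0)$ connected. Every normal function is then a monomial in $\varphi$ times a unit, and every weakly normal function is comparable to such a monomial.

**2.5 Definition.** Fix a presentation $\varphi$. A *centre* is a closed set $C\subseteq M$ with regular functions $z_1,\dots,z_c$ on $M$ satisfying two conditions.

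- Near each point of $C$ we have $C=\{z=0\}$, and $z$ is part of a chart $(z,w)$ whose boundary coordinates belong to $\varphi$.
- Each $z_i$ is either a component of $\varphi$, or an interior coordinate at every point of $C$.

Choose a regular $g$ which is negative on $C$ and positive on $z^{-1}(0)\setminus C$, and put
$$r=\big(\sqrt{g^2+|z|^2}+g\big)^{1/2}.$$
This is a unit off $C$, and is $|z|$ times a unit near $C$. The *blow-up* $M'\to M$ is the projection from the closure of the graph of $z/r$. Over $C$ it has the charts
$$\big(|z_j|,\ (z_i/|z_j|)_{i\ne j},\ w\big),$$
one for each $j$ and each possible sign of $z_j$. Here $|z_j|$ is a boundary coordinate, and $z_i/|z_j|$ has the same type as $z_i$.

By Lemma 2.2, $M'$ is a manifold. To present it, divide by $r$ those $z_i$ which belong to $\varphi$. Then adjoin $r$ and the remaining $z_i/r$, the latter shifted by a large constant. Multiplying the $z_i$ by positive units gives an isomorphic blow-up.

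An *admissible transformation* is a finite composition of blow-ups and isomorphisms. It is a *boundary transformation* if each centre lies in the boundary. A *corner blow-up* is one for which $z$ consists of two components of $\varphi$.

**2.6 Remark.** Locally, an admissible transformation is a composition of blow-up charts, ramifications and regular coordinate changes. An admissible $\pi:M\to I$ maps $M^\circ$ isomorphically onto a dense open set $\Omega\subseteq I^\circ$, and $\pi^{-1}(\Omega)=M^\circ$. We identify these two sets. The charts show that the $\partial/\partial X_i$ are combinations of logarithmic derivatives with meromorphic coefficients.

### The theorems

**2.7 Definition.** A definable function $u$ is *asymptotically regular* if it is $\mathcal C^\infty$ on the interior and if, at each point and for each $L\in\mathbb N$, there is a regular germ $u_L$ with $u-u_L\lesssim(x_1\cdots x_m)^L$.

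Such a function extends continuously to the boundary, and its logarithmic derivatives are again asymptotically regular. Indeed, the second logarithmic derivatives of $u-u_L$ are $\lesssim(x_1\cdots x_m)^{-w}$, with $w$ independent of $L$. By Taylor's formula the first ones are then $\lesssim(x_1\cdots x_m)^{(L-w)/2}$.

**Theorem A.** *Let $f_1,\dots,f_p$ be definable functions on $I$, and let $D_1,\dots,D_p\subseteq I$ be definable. Let $U\subseteq I^\circ$ be a definable open set. Suppose that, on each connected component of $U$, every $f_i$ is either identically zero or $\mathcal C^\infty$ and nowhere zero, and the characteristic function of every $D_i$ is constant.*

*Then there is an admissible transformation $\pi:M\to I$, which is an isomorphism over $U$, such that near each point of $M$:*

1. *each $\pi^{-1}(D_i)$ is a union of sub-quadrants, that is, it is described by sign conditions on the coordinates;*
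2. *on $M^\circ$, each $f_i\circ\pi$ is either zero or equal to $x^\alpha u$, with $\alpha\in\mathbb K^m$ and $u$ asymptotically regular and nowhere zero.*

*If $\mathcal A$ is convergent, the functions $u$ can be taken regular. For arbitrary $\mathcal A$ the same holds whenever $U$ lies in a certain dense open definable set, which depends only on the $f_i$.*

**Theorem B.** *Let $\mathcal A$ be convergent, and let $S\subseteq I^\circ$ be a definable $\mathcal C^\infty$ submanifold of codimension $c$. There is an admissible transformation $\pi:M\to I$ with $M^\circ=I^\circ\setminus(\overline S\setminus S)$, such that the closure of $S$ in $M$ is, near each of its points, the zero set of $c$ interior coordinates.*

**2.8 Remark.** Some restriction in the last part of Theorem A is necessary. Since $\pi$ is an isomorphism over $U$, the units can be regular only if the $f_i$ are regular on $U$. A smooth definable function need not be regular: in Denjoy–Carleman classes, blowing down loses regularity [BBK].

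### Global smoothing of subanalytic sets

The next statement is [BP, Theorem 1.1] for compact sets, with $U$ the entire smooth part. The doubling in its proof is as in [BP].

**2.9 Corollary.** *Let $Z\subseteq\mathbb R^n$ be a compact subanalytic set of dimension $k$. Let $U$ be the set of all points at which $Z$ is an analytic submanifold of dimension $k$. There are a compact analytic manifold $Z'$ of pure dimension $k$ and an analytic map $\psi:Z'\to\mathbb R^n$, with image $\overline U$, such that:*

1. *$\psi^{-1}(Z\setminus U)$ is a simple normal crossings hypersurface;*
2. *$\psi^{-1}(U)$ is a finite disjoint union of open sets, each mapped isomorphically onto $U$.*

*Proof.* The set $U$ is subanalytic by [T], and we may assume $Z\subseteq I^\circ$. Apply Theorem B in $\mathbb R_{\rm an}$, and let $C$ be the closure of $U$ in $M$. A presentation $\varphi$ of $M$ restricts to one of $C$. Cover $C$ by finitely many charts as in Definition 2.3. We can choose them, and an integer $q$, so that $\pi$ and $\varphi$ are analytic in $(x^{1/q},y)$ on each chart. Put
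$$Z'=\{s\in\mathbb R^N:\ (s_1^{2q},\dots,s_N^{2q})\in\varphi(C)\}.$$
Locally, $Z'$ is the graph of an analytic map of those $s_i$ which correspond to chart coordinates. The map $\psi$ induced by $\pi$ is analytic. The preimage of $Z\setminus U$ is $\{\prod s_i=0\}$, and its complement consists of $2^N$ copies of $U$. ∎

## 3 Resolvable functions

In this section we isolate the functions which become meromorphic as soon as finitely many weights become weakly normal. We show that they approximate all continuous definable functions. Put $P_N=(0,\infty)^N$.

**3.1 Definition.** Let $\Sigma\subseteq\mathbb R^N$ be locally closed and definable, and let $W$ be a finite set of weights on $\Sigma$. Let $\gamma$ be a germ of a map from the interior of a quadrant, of any dimension, to $\Sigma$. We call $\gamma$ *adapted to $W$* if its components are meromorphic and $g\circ\gamma$ is weakly normal for all $g\in W$.

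A definable function $f$ on $\Sigma$ is *resolvable*, with *witnesses* $W$, if $f\circ\gamma$ is meromorphic for every germ $\gamma$ adapted to $W$.

**3.2 Remarks.**

1. Resolvable maps are closed under composition and restriction, and polynomials are resolvable. Taking germs without boundary variables shows that a resolvable function on an open set is regular.

2. Call *elementary* the powers $t^r$ on $(0,\infty)$, for $r\in\mathbb K$, and the functions $G$ of (A5) on their open boxes. By Lemma 2.2 and (A2) they are resolvable, with the positive coordinates as witnesses.

3. A function on an open set is *explicit* if it is built from coordinates and constants by sums, products and elementary functions, with every argument staying in the relevant open domain. Explicit functions are resolvable. By (A5), a definable function is explicit on each of finitely many disjoint open cells with dense union. It suffices to fix the position of every subterm relative to $0$ and $\pm1$.

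4. Given a presentation of $M$, regard $M^\circ$ as a closed subset of $P_N$. A germ in $M^\circ$ adapted to the $\varphi_i$ is a morphism into $M$, by Lemma 2.2. Hence regular functions on $M$ are resolvable on $M^\circ$.

5. For $J=(0,\infty)$ put $\kappa_J(s,t)=\sqrt{s^2+t^2}$. For a bounded interval $J=(\alpha,\beta)$ put
$$2\kappa_J(s,t)=\alpha+\beta+\sqrt{(s-\alpha)^2+t^2}-\sqrt{(s-\beta)^2+t^2}.$$
The function $\kappa_J$ is continuous on $\mathbb R^2$. On $\{t\ne0\}\cup\{s\in J\}$ it is resolvable and has values in $J$. Moreover $\kappa_J(s,0)=s$ for $s\in J$. For a box, $\kappa$ denotes these functions applied coordinatewise.

A bounded weakly normal germ either tends to $0$ or is bounded away from $0$. So if $\gamma$ is adapted to a gauge $\omega$ on $\Sigma$, there are two cases. Either $\omega\circ\gamma\to0$, or $\gamma$ stays in a compact subset of $\Sigma$, is regular, and converges to a point of $\Sigma$.

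**3.3 Lemma.** *Let $\Sigma$ be covered by finitely many relatively open definable sets $O_i$, each with a finite set $W_i$ of weights. There is a finite set $W$ of weights on $\Sigma$ such that every germ adapted to $W$ takes values in some $O_i$ and is adapted to $W_i$. In particular, a function resolvable on each $O_i$ is resolvable.*

*Proof.* Take a gauge $\omega$ and a continuous definable partition of unity $(\chi_i)$ with $\operatorname{supp}\chi_i\subseteq O_i$. Let $W$ consist of $\omega$, the $\chi_i+\omega$, and extensions of the members of $W_i$ from $\operatorname{supp}\chi_i$ to $\Sigma$.

If $\gamma$ converges in $\Sigma$, the claim is clear. Otherwise $\omega\circ\gamma\to0$. The germs $(\chi_i+\omega)\circ\gamma$ cannot all tend to $0$, so one of them is bounded away from $0$. Then $\gamma$ takes values in the corresponding $\operatorname{supp}\chi_i$. ∎

**3.4 Proposition.** *Let $\Sigma$ be a closed definable subset of $\mathbb R^N$ or of $P_N$. Let $f$ be continuous and definable on $\Sigma$, and let $\delta$ be a weight on $\Sigma$. There is a function $g$, resolvable on the whole space, with $|f-g|<\delta$ on $\Sigma$.*

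*Proof.* The bijection $t\mapsto t-1/t$ from $(0,\infty)$ to $\mathbb R$ and its inverse are resolvable. So we may work in $\mathbb R^N$, with the gauge $\omega=1/(2+|X|^2)$.

Let $\mathcal U$ be the algebra of functions $g(X,0)$, where $g$ is continuous on $\mathbb R^N\times[0,\infty)$ and resolvable on $\mathbb R^N\times(0,\infty)$. By (Ł), $g(X,\omega^w)$ approximates $g(X,0)$ within a given weight when $w$ is large. It therefore suffices to approximate $f$ by members of $\mathcal U$.

If $u,h\in\mathcal U$, then $\mathcal U$ contains $|u|^r$ for $r\in\mathbb K^{>0}$, and it contains $u/h$ if $h$ has no zeros. To see this, extend $u,h$ to $t\ge0$ and use $(u^2+t^2)^{r/2}$ and $uh/(h^2+t)$. In particular, $\mathcal U$ is closed under maxima and minima. For a tuple $u$ and $G$ as in (A5), consider
$$h\cdot G\big(\kappa(uh/(h^2+t),t)\big).$$
This extends continuously to $t=0$, because $G$ is bounded. So some member of $\mathcal U$ equals $hG(u/h)$ wherever $h\neq0$ and $u/h$ lies in the box.

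By induction, every term is piecewise a quotient $u/h$ of members of $\mathcal U$, with $h\ne0$ on the piece and with pieces given by sign conditions on members of $\mathcal U$. By (A5), every definable function is piecewise such a quotient, and every definable set is a finite union of sets $E=\{u=0,\ h>0\}$ with $u,h\in\mathcal U$.

*Every closed definable set is the zero set of a member of $\mathcal U$.* We argue by induction on dimension, and it suffices to treat $\overline E$. The set $\overline E\setminus E$ is closed and has smaller dimension, so it is the zero set of some $e\in\mathcal U$. Then $\min(|e|,\omega)$ is a gauge on $E$. By (Ł), for large $w$,
$$\overline E=\{u=0,\ \min(|e|,\omega)^w\le h\},$$
which is the zero set of a member of $\mathcal U$.

We now approximate $f$, by induction on $\dim\Sigma$. Choose a closed $\Sigma'\subseteq\Sigma$ of smaller dimension whose complement is a finite disjoint union of relatively open sets $\Sigma_i$, with $f=u_i/h_i$ on $\Sigma_i$. After subtracting a member of $\mathcal U$, we may assume $|f|<\delta$ on $\Sigma'$. Let $e_i\in\mathcal U$ be nonnegative with zero set $\Sigma\setminus\Sigma_i$, and put
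$$g=\sum_i\frac{u_ih_ie_i}{h_i^2e_i+\omega^w}\in\mathcal U,\qquad H=\sum_ih_i^2e_i.$$
On $\Sigma$ we have $f-g=f\omega^w/(H+\omega^w)$. Thus $|f-g|<\delta$ wherever $|f|<\delta$. On the closed set $\{|f|\ge\delta\}$ the function $H$ is positive, so the same bound holds for large $w$ by (Ł). ∎

**3.5 Corollary.** *Let $O\subseteq P_j\times P_l$ be a definable open set which projects onto $P_j$. There are finitely many resolvable maps $\sigma_\nu:P_j\to P_l$ such that, for each $b\in P_j$, one of the points $(b,\sigma_\nu(b))$ lies in $O$.*

*Proof.* Choose a definable section of $O$ and partition $P_j$ into cells on which it is continuous. On each cell it extends to a continuous section over an open neighbourhood. Shrink this finite open cover to a closed one. Then apply Proposition 3.4 on each closed set, identifying $P_l$ with $\mathbb R^l$. ∎

**3.6 Lemma.** *Let $M$ be a manifold and let $F$ be resolvable on an open set $O\subseteq M^\circ\times\mathbb R$. Let $\tau:M^\circ\to\mathbb R$ be continuous and definable, with graph in $O$. If $F=0$ and $\partial F/\partial t\neq0$ along the graph, then $\tau$ is resolvable.*

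*Proof.* By (Ł), choose $\delta=\rho^w$ such that the set $\{|t-\tau|\le2\delta\}$ lies in $O$. We also require the witnesses of $F$ and the function $|\partial F/\partial t|$ to vary by at most a factor $2$ on each fibre of this set. Choose a resolvable $\tilde\tau$ with $|\tau-\tilde\tau|\le\rho\delta$. As witnesses for $\tau$ take $\rho$, the witnesses of $\tilde\tau$, and the restrictions to the graph of $|\partial F/\partial t|$ and of the witnesses of $F$.

Let $\gamma$ be adapted to these, and compose all functions with $\gamma$. In both cases described before Lemma 3.3, $(\tau-\tilde\tau)/\delta$ has a limit $s_0$, with $|s_0|\le1/2$. Introduce an interior variable $s$ near $s_0$. The germ $(\gamma,\tilde\tau+\delta s)$ is adapted to the witnesses of $F$. If $x^\alpha\asymp\partial F/\partial t$, then
$$H=x^{-\alpha}\delta^{-1}F(\gamma,\tilde\tau+\delta s)$$
is meromorphic and bounded, hence regular. Also $\partial H/\partial s\asymp1$. By (A3), its zero $s=(\tau-\tilde\tau)/\delta$ is regular. So $\tau\circ\gamma$ is meromorphic. ∎

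## 4 Monomialisation at the boundary

This section is devoted to the following result.

**4.1 Theorem.** *Finitely many weights on the interior of a manifold $M$ can be made weakly normal by a boundary transformation.*

For a vector $\xi$ tangent to $M^\circ$, put $|\xi|_M=\sum_i|\xi\log\varphi_i|$. Locally this is comparable to $\sum|\xi\log x_i|+\sum|\xi y_j|$. Up to constants it is therefore independent of the presentation, and it is unchanged by corner blow-ups.

### Elementary steps

**4.2 Lemma.**

1. *Let $u$ be positive and normal. After corner blow-ups, $u$ or $1/u$ is regular near each point.*
2. *Let $g,m_1,\dots,m_s$ be weights, with the $m_i$ weakly normal. Suppose that the sets $\{C^{-1}\le g/m_i\le C\}$ cover $M^\circ$ for some $C$. Then $g$ is weakly normal after corner blow-ups.*

*Proof.* 1. By Remark 2.4 we may assume that $u$ is a unit times $\prod\varphi_i^{\alpha_i}$, with $\alpha_i\in\{0,\pm1\}$. Suppose that $\alpha_i=1$, $\alpha_j=-1$, and that $\varphi_i,\varphi_j$ have a common zero. Blow up $(\varphi_i,\varphi_j)$. Then $u$ has the same expression in terms of $\varphi_i/r$ and $\varphi_j/r$, which have no common zero. The number of such pairs decreases.

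2. We may assume that the $m_i$ are normal. By the first part we can arrange that each $m_i/m_j$ has a limit in $[0,\infty]$ at each point. Fix a point, and put $i,j$ in the same class if this limit is finite and nonzero. Near the point, the closed sets $\{C^{-1}\le g/m_i\le C\}$ belonging to different classes are disjoint. The interior of a small box is connected, so a single class covers it. ∎

**4.3 Lemma.** *Let $u,\varepsilon$ be positive normal functions on $M$, with $\varepsilon\le1$, and define $z>0$ by*
$$u-1/u=\varepsilon(z-1/z).$$
*Suppose that, for some $t>0$, every point of $M^\circ$ where $|u-1|\le t$ has a tangent vector $\xi$ with $|\xi\log u|>t|\xi|_M$. Then there is a boundary transformation $M'\to M$ such that $z$ is normal on $M'$ and*
$$|\xi|_{M'}\lesssim|\xi|_M+|\xi\log z|.$$

*Proof.* Say that a function $h$ satisfies $(*)$ if, at each point, either $h$ is an interior coordinate vanishing there, or $h$ is normal and $1/h$ is regular. In this case $h/\sqrt{1+h^2}$ is regular, and $h+\sqrt{1+h^2}$ is normal. In the second alternative this follows from
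$$h+\sqrt{1+h^2}=\big(|h|(1+\sqrt{1+h^{-2}})\big)^{\pm1}.$$

Apply Lemma 4.2(1) to $u$. At a point where $u=1$, the hypothesis shows by continuity that some logarithmic derivative of $u$ is nonzero. In a chart centred at that point it must be one of the $\partial u/\partial y_j$. Hence $h=(u-1/u)/2$ satisfies $(*)$.

Write $\varepsilon$ as a unit times a product $\varphi_1\cdots\varphi_s$ of distinct components of a presentation. Blow up $\{\varphi_1=h=0\}$, which has the global equations $\varphi_1$ and $h/\sqrt{1+h^2}$. The charts over the centre are
$$(\varphi_1,\ h/\varphi_1,\ w)\qquad\text{and}\qquad(|h|,\ \varphi_1/|h|,\ w).$$
They show that $h_1=h/\varphi_1$ satisfies $(*)$. They also show that the new norm is $\lesssim|\xi|_M+|\xi\operatorname{arsinh}h_1|$.

The functions $\varphi_2,\dots,\varphi_s$ still belong to a presentation, so we can continue with them. At the end $h/\varepsilon=\sinh\log z$ satisfies $(*)$, and therefore $z$ is normal.

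Each intermediate $h_i$ equals $\lambda h/\varepsilon$, with $\lambda$ bounded and $|\xi\log\lambda|\lesssim|\xi|_M$. Direct differentiation gives
$$|\xi\operatorname{arsinh}h_i|\le|\xi\log\lambda|+\max(1,\lambda)\,|\xi\log z|,$$
and the estimate follows. ∎

### Vertical preparation

Write the points of $P_j$ as $(b,y)$, with $b\in P_{j-1}$ and $y>0$. Given positive functions $\varepsilon\le1,\zeta_1,\dots,\zeta_q$ of $b$, define positive functions $z_i$ by
$$z_0=y,\qquad u_i=z_{i-1}/\zeta_i,\qquad u_i-1/u_i=\varepsilon(z_i-1/z_i).\tag{1}$$
For fixed $b$, each $\tau_i=\log z_i$ is a coordinate on the fibre, with range $\mathbb R$. With $s_i=\log u_i$ we have
$$\delta_i:=\frac{\partial\tau_{i-1}}{\partial\tau_i}=\frac{\varepsilon\cosh\tau_i}{\cosh s_i}=\frac{\sqrt{\varepsilon^2+\sinh^2s_i}}{\cosh s_i}\in(0,1].\tag{2}$$

**4.4 Lemma.** *Let $j\ge2$, let $\mathcal F$ be a finite set of weights on $P_j$, and let $R\ge1$ be a weight on $P_{j-1}$. There are positive resolvable functions $\varepsilon\le1,\zeta_1,\dots,\zeta_q$ on $P_{j-1}$, a finite set $\mathcal G$ of weights on $P_{j-1}$, and finitely many monomials with exponents in $\mathbb K$ in*
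$$\mathcal G\cup\{\varepsilon,\zeta_1,\dots,\zeta_q,z_0,\dots,z_q\}$$
*with the following property. At each point with $1/R(b)\le y\le R(b)$, each $F\in\mathcal F$ is comparable, with uniform constants, to one of these monomials.*

*Proof.* Put $J_b=[1/R(b),R(b)]$. We use the metric
$$D(y,\theta)=\frac{|y-\theta|}{y+\theta}=\tanh\frac{|\log(y/\theta)|}2$$
on $(0,\infty)$. We have $|y-\theta|\asymp\max(y,\theta)D(y,\theta)$ for $\theta>0$, and $|y-\theta|\asymp\max(y,|\theta|)$ for $\theta\le0$.

By (P), there are positive definable functions $a_i(b),\theta_i(b)$ and exponents $r_i,r_i'$, for $1\le i\le k$, with the following property. At each point off the graphs of the $\theta_i$, each $F$ is comparable to some $a_iy^{r_i}D(y,\theta_i)^{r_i'}$.

Let $\varepsilon$ be a power of the resolvable gauge $1/\sum(b_i+1/b_i)$. By (Ł) we can take it so small that each $F(b,\cdot)$ varies by at most a factor $2$ on $[y,(1+k\varepsilon)y]$, for $y\in J_b$. One of the $k+1$ points $y'=(1+l\varepsilon)y$, $0\le l\le k$, is at distance $\gtrsim\varepsilon$ from every $\theta_i$. For this point $D(y',\theta_i)\asymp D(y,\theta_i)+\varepsilon$. Hence there is a constant $C$ such that
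$$\forall F\in\mathcal F\ \ \forall y\in J_b\ \ \exists i:\qquad C^{-1}<\frac{F(b,y)}{a_iy^{r_i}(D(y,\theta_i)+\varepsilon)^{r_i'}}<C.\tag{3}$$

As a condition on $(b,a,\theta)\in P_{j-1}\times P_{2k}$, (3) is definable. It is open, because $J_b$ is compact and varies continuously. Apply Corollary 3.5 and concatenate the resulting tuples. We obtain (3) with *resolvable* functions $a_i,\theta_i$, now for $1\le i\le q$.

Define recursively $\zeta_i(b)=z_{i-1}(b,\theta_i(b))$. These functions are resolvable. Put $\Delta_i=\delta_1\cdots\delta_i=\partial\tau_0/\partial\tau_i$, with $\Delta_0=1$. From (2) we get
$$|\tanh s_i|\le\delta_i\le|\tanh s_i|+\varepsilon,\qquad |\partial\log\delta_i/\partial\tau_i|\le2,\qquad|\partial\log\Delta_i/\partial\tau_i|\le2i.$$
The quantity $|\log(y/\theta_i)|$ is the integral of $\Delta_{i-1}$ over a $\tau_{i-1}$-interval of length $|s_i|$ ending at the given point. So it is $\asymp\Delta_{i-1}|s_i|$ if $|s_i|\le1$, and $\gtrsim\Delta_{i-1}$ otherwise. It follows that
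$$\min(\Delta_{i-1},D(y,\theta_i))\lesssim\Delta_i\lesssim\min(\Delta_{i-1},D(y,\theta_i))+\varepsilon.$$
By induction, $\Delta_q+\varepsilon\asymp\min_iD(y,\theta_i)+\varepsilon$. If $\theta_l$ realises this minimum, the triangle inequality gives
$$D(y,\theta_i)+\varepsilon\asymp\max\big(\Delta_q,\ D(\theta_l,\theta_i)+\varepsilon\big).$$
By (2), $\Delta_q$ is at each point comparable to one of the monomials $\prod_i\varepsilon z_i^{\pm1}u_i^{\pm1}$. We let $\mathcal G$ consist of the $a_i$ and the $D(\theta_l,\theta_i)+\varepsilon$. ∎

### Generic translates

**4.5 Lemma.** *There are an open ball $V\subseteq\mathbb R^N$ and a smooth definable map $\Phi:M^\circ\times V\to P_N$ such that:*

1. *the components of each $\Phi_v=\Phi(\cdot,v)$ are normal on $M$;*
2. *for each weight $g$ on $M^\circ$ there is a weight $F$ on $P_N$ with $F\circ\Phi_v=g$ for all $v$;*
3. *every vector $\Xi$ at $\Phi(a,v)$ equals $d\Phi(\xi,\eta)$ for some $(\xi,\eta)$ with $|\xi|_M+|\eta|\lesssim\sum|\Xi\log p_i|$, where $p_i$ are the coordinates of $P_N$;*
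4. *on the image of $\Phi$ we have $1/R\le p_i\le R$ for all $i$, where $R=C(p_1+1/p_1)$.*

*Proof.* Let $J$ be the matrix of logarithmic derivatives of the $\log\varphi_i$ in a chart. It is regular and injective at every point. Hence $\Pi=\mathrm{Id}-J(J^tJ)^{-1}J^t$ is regular. It does not depend on the chart, since on $M^\circ$ it is the projection onto the normal space of $\log\varphi(M^\circ)$.

For $a\in M$ and $w\in\operatorname{Im}\Pi(a)$, put $\Psi(a,w)=(\varphi_i(a)(1+w_i))_i$. In a local frame of $\operatorname{Im}\Pi$, the logarithmic Jacobian of $\Psi$ at $(a,0)$ is invertible. The columns belonging to the boundary coordinates are the corresponding standard basis vectors. So Lemma 2.2(2) applies, and $\Psi$ is injective near $(a,0)$.

Since $\Psi$ is also injective on the compact zero section, it embeds $\{|w|\le c\}$ for some $0<c<1$. Put $\Phi(a,v)=\Psi(a,\Pi(a)v)$ for $|v|<c$.

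Property 1 is clear. For property 2, set $F(\Psi(a,w))=g(a)$ for $|w|\le c$, and extend $F$ from this closed subset of $P_N$. The logarithmic Jacobian of $\Phi$ is continuous on $M\times V$ and surjective at $v=0$. This gives property 3 after shrinking $V$. Finally, $\Phi$ is bounded, so property 4 holds once we replace the coordinate $p_1$ by $p_1\cdots p_N$. This change preserves the other properties. ∎

**4.6 Lemma.** *Let $u,h_1,\dots,h_s$ be $\mathcal C^1$ weights on $P_N$. Suppose that there is a vector field $\Xi$ with $\Xi\log u=1$, such that all $\Xi\log p_i$ and $\Xi\log h_l$ are bounded.*

*Then for all $v\in V$ outside a nowhere dense definable set there is $t>0$ with the following property. Every point of $M^\circ$ where $|u\circ\Phi_v-1|\le t$ has a tangent vector $\xi$ with*
$$|\xi\log(u\circ\Phi_v)|>t\Big(|\xi|_M+\sum_l|\xi\log(h_l\circ\Phi_v)|\Big).$$

*Proof.* The set of $v$ for which this fails is definable. Suppose that it has interior. By definable choice and cell decomposition there are an open box $B$ and a definable $\mathcal C^1$ map $a:B\times(0,t_0)\to M^\circ$, such that the property fails for $(v,t)$ at $a(v,t)$.

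We first claim the following for a positive definable $\mathcal C^1$ function $g$ on $B\times(0,t_0)$. After shrinking $B$, for each $v$ the derivative $\partial_v\log g$ stays bounded as $t\to0$. It tends to $0$ if $g\to1$ for all $v$.

By (P) we may assume $g=c(v)t^re(v,t)$, with $c$ of class $\mathcal C^1$ and $e\to1$. Suppose that some $\partial e/\partial v_i$ has a nonzero limit, possibly infinite, on an open set. By o-minimality it has constant sign and is bounded away from $0$ on some $B'\times(0,t_1)$. The mean value theorem then contradicts $e\to1$. So $\partial_ve\to0$ off a nowhere dense set, which proves the claim.

Apply the claim to the values of $\varphi_i$, $h_l\circ\Phi$ and $u\circ\Phi$ at $(a(v,t),v)$, and fix $v$ in the resulting box. Let $(\xi,\eta)$ be the bounded lift of $\Xi$ at $(a(v,t),v)$ given by Lemma 4.5. Put $\xi^*=\xi-\partial_va\cdot\eta$, so that
$$(\xi^*,0)=(\xi,\eta)-(\partial_va\cdot\eta,\eta).$$
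As $t\to0$, the quantities $\xi^*\log\varphi_i$ and $\xi^*\log(h_l\circ\Phi_v)$ stay bounded, while $\xi^*\log(u\circ\Phi_v)\to1$. This contradicts the choice of $a(v,t)$. ∎

*Proof of Theorem 4.1.* Let $\mathcal F_N$ consist of the weights on $P_N$ attached to the given ones by Lemma 4.5(2). For $j=N,\dots,2$, apply Lemma 4.4 to $\mathcal F_j$ and $R$. Let $\mathcal F_{j-1}$ consist of $\mathcal G$, the functions $\varepsilon$ and $\zeta_i$, and their witnesses. Regard all these as functions on $P_N$.

List the resulting functions $z_i$, $i\ge1$, first by increasing level $j$ and then by increasing $i$. For a given $z_i$ of level $j$, apply Lemma 4.6 with $u=u_i$, taking for the $h_l$ the earlier members of the list. Let $\Xi$ be $\partial/\partial\tau_{i-1}$, with all coordinates other than $p_j$ fixed. It annihilates the functions of lower level, and it satisfies the remaining bounds by (2). Fix $v$ outside the finitely many exceptional sets, and compose all functions with $\Phi_v$.

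We construct boundary transformations $M'\to M$ which make $\mathcal F_1,\mathcal F_2,\dots$ weakly normal in turn. We maintain the estimate
$$|\xi|_{M'}\lesssim|\xi|_M+\sum|\xi\log z|,\tag{4}$$
where $z$ runs over the members of the list already made normal.

A member of $\mathcal F_1$ is comparable to a power of $p_1$ on each of $(0,1]$ and $[1,\infty)$. So Lemma 4.2(2) applies to it.

Suppose that $\mathcal F_{j-1}$ is weakly normal. The functions $\varepsilon,\zeta_i$ of level $j$ are then meromorphic and weakly normal, hence normal. So is $z_0=p_j$. If $z_{i-1}$ is normal, then (4) and the choice of $v$ give the hypothesis of Lemma 4.3 for $u_i$. That lemma makes $z_i$ normal and preserves (4).

Once $z_1,\dots,z_q$ are normal, Lemmas 4.4 and 4.2(2) make $\mathcal F_j$ weakly normal by corner blow-ups. The case $j=N$ is the theorem. ∎

## 5 Centres meeting the interior

We now remove a prescribed closed set from the interior.

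**5.1 Theorem.** *Let $\Omega\subseteq I^\circ$ be definable, open and dense, and let $W$ be a finite set of weights on $\Omega$. There is an admissible transformation $M\to I$ with $M^\circ=\Omega$ which makes all members of $W$ weakly normal.*

In the next three statements $\pi:M\to I$ is admissible and $\Omega=M^\circ$. Resolvability on subsets of $\Omega$ is understood as in Remark 3.2(4). The coordinates $X_i$ are resolvable in this sense.

**5.2 Lemma.** *Let $\mu=\rho^w$, with $w$ a large integer. For all small $v\in\mathbb R^n$, the map $\sigma_v(X)=X+\mu(X)v$ extends from $\Omega$ to an automorphism of $M$.*

*Proof.* For large $w$ the gradient of $\mu$ is bounded, so its extension by zero is Lipschitz on $\mathbb R^n$. For small $v$, therefore, $\sigma_v$ is a homeomorphism of $\mathbb R^n$ fixing the complement of $\Omega$. It restricts to a regular automorphism of $\Omega$.

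Take a chart at a boundary point, and let $J$ be the matrix of logarithmic derivatives of $\pi$. Its inverse is meromorphic by Remark 2.6. Choose a power $\delta$ of $\rho$, and then $w$, so that $\delta J^{-1}$ and $\mu\delta^{-1}J^{-1}$ are regular and vanish on the boundary. By compactness, one choice serves for all of $M$.

For $a=(x,y)$ and $s=(s',s'')$, put $a_s=(x_i(1+\delta s_i'),\,y_j+\delta s_j'')$. By Taylor's formula and Lemma 2.2,
$$\pi(a_s)=\pi(a)+\delta Js+\delta^2Q(a,s)$$
with $Q$ regular. The equation $\pi(a_s)=\pi(a)+\mu v$ becomes
$$s+\delta J^{-1}Q(a,s)=\mu\delta^{-1}J^{-1}v.$$
By (A3) it has a regular solution $s(a)$. By Lemma 2.2(2), $a\mapsto a_{s(a)}$ is a local isomorphism. It extends $\sigma_v$ and fixes the boundary pointwise. ∎

**5.3 Proposition.** *Let $S$ be a closed definable submanifold of $\Omega$, of codimension $c\ge1$, covered by finitely many definable open sets $O_\alpha\subseteq\Omega$. Let $z_\alpha:O_\alpha\to\mathbb R^c$ be resolvable and vanish on $S\cap O_\alpha$. Suppose that, on $S\cap O_\alpha$, the matrix $\partial z_\alpha/\partial X$ is bounded and has a bounded right inverse.*

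*Then, after a boundary transformation, the closure $C$ of $S$ is near each of its points the zero set of $c$ interior coordinates. If there is a single map $z$, defined on all of $\Omega$, then $C$ is a centre.*

*Proof.* Shrink $O_\alpha$ so that $z_\alpha^{-1}(0)=S\cap O_\alpha$. Cover $S$ by nonempty definable sets $S_\alpha\subseteq S\cap O_\alpha$ which are closed in $\Omega$. Let $d_\alpha$ be the Euclidean distance to $S_\alpha$. By (Ł), choose $w_0$ and then $w_1$ such that:

- the closed ball of radius $\rho(X)^{w_0}$ around any $X\in\Omega$ lies in $\Omega$, and $\rho$ varies on it by at most a factor $2$;
- $N_\alpha=\{d_\alpha\le\rho^{w_0}\}$ lies in $O_\alpha$;
- the second derivatives of $z_\alpha$ are $\lesssim\rho^{-w_1}$ on $N_\alpha$.

Extend the witnesses of $z_\alpha$ from $N_\alpha$ to $\Omega$, and let $W$ be the resulting set of weights. In the case of a single global map $z$, include its witnesses on $\Omega$. Take $w>w_0+w_1$ so large that Lemma 5.2 applies and that $g\circ\sigma_v\asymp g$ for $g\in W$ and small $v$.

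Now add the weights $d_\alpha+\mu$ to $W$. They too satisfy $g\circ\sigma_v\asymp g$, because $d_\alpha$ is $1$-Lipschitz. By Theorem 4.1, let $\pi':M'\to M$ be a boundary transformation making $W$ weakly normal. *It does not depend on $v$*, and it makes every $g\circ\sigma_v$, $g\in W$, weakly normal as well.

Let $T_\alpha$ be the set of boundary points of $M'$ near which $d_\alpha\lesssim\mu$. It is open in the boundary. For $X$ near a point of $T_\alpha$, the points $X$, $\sigma_v(X)$ and a nearest point of $S_\alpha$ lie in a ball of radius $\lesssim\mu$ contained in $N_\alpha$. Therefore
$$Y=z_\alpha/\mu,\qquad Y_v=(z_\alpha\circ\sigma_v)/\mu,\qquad L=\partial z_\alpha/\partial X$$
are meromorphic there, the last one by Remark 2.6. Taylor's formula shows that they are bounded, hence regular. It also shows that $L$ has rank $c$ on $T_\alpha$, and that
$$Y_v-Y-Lv\lesssim\mu\rho^{-w_1}.$$
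In particular, $Y_v=Y+Lv$ on $T_\alpha$.

The map $(a,v)\mapsto Y(a)+L(a)v$ is a submersion when $a$ is restricted to any open face in $T_\alpha$. By Sard's theorem we can fix a small $v$ such that $0$ is a regular value of $Y+Lv$ on all these faces, for all $\alpha$. At each zero of $Y_v$ in $T_\alpha$, the components of $Y_v$ are then interior coordinates. Their zero set is locally the closure of $\sigma_v^{-1}(S)$.

Conversely, let $a$ be a boundary point in the closure of $\sigma_v^{-1}(S_\alpha)$. The function $\mu/(d_\alpha+\mu)$ is bounded and weakly normal, and it does not tend to $0$ at $a$. It is therefore bounded away from $0$, so $a\in T_\alpha$. Hence the boundary transformation $\sigma_v\circ\pi'$ has the first required property.

For the last assertion, identify $M'^\circ$ with $\Omega$ through $\sigma_v\circ\pi'$, and let $d$ be the distance to $S$. Then $z$ is meromorphic on $M'$, and $z/\mu$ is a system of interior coordinates defining $C$ near $C$. Let $h$ be a monomial comparable to $\mu/(d+\mu)$. It is regular, and it is a unit along $C$.

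If $h$ has exponent zero in a boundary coordinate $x_i$, then $d\lesssim\mu$ as $x_i\to0$ with the other variables fixed. So $z/\mu$ stays bounded. By Lemma 2.2(1) and compactness, $h^qz/\mu$ is regular on $M'$ for large $q$. These are the required global equations. ∎

**5.4 Lemma.** *Write $X=(X',X'')\in\mathbb R^{n-c}\times\mathbb R^c$. Let $S$ be the graph of an explicit map $\theta$ on an open set $B\subseteq\mathbb R^{n-c}$, and suppose that $S$ is a closed subset of $\Omega$. There is a resolvable map $z:\Omega\to\mathbb R^c$ such that, on $S$, we have $z=0$ and $\partial z/\partial X=(-d\theta,\mathrm{Id})$.*

*Proof.* In the expression for $\theta$, replace each argument $s$ of an elementary function by $\kappa(s,t)$. By Remark 3.2(5) this gives a resolvable map $\Theta(X',t)$ on $\{t\ne0\}\cup\{X'\in B\}$, with $\Theta(X',0)=\theta(X')$. Put $H(X,t)=X''-\Theta(X',t)$.

By Proposition 3.4 there is a resolvable $g$ on $\Omega$ which is negative on $S$ and positive on the closed set $\{X'\notin B\}$. Put $g_+=\max(g,0)$. Then $H$ is defined on $\{g_+\le t\le g_++1\}$. By (Ł), a suitable power $\varepsilon$ of $\rho$ satisfies $\varepsilon|H|\le1/2$ and $\varepsilon|\partial H/\partial t|\le1/2$ on this set. The map
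$$t\longmapsto\tfrac12\Big(g+\sqrt{g^2+4\varepsilon^2|H(X,t)|^2}\Big)$$
is then a contraction of $[g_+,g_++1]$, with constant $1/2$. Its fixed point $\tau(X)$ is continuous and definable.

We have $\tau(X)=0$ exactly when $g(X)\le0$ and $H(X,0)=0$, that is, exactly on $S$. The radicand never vanishes at the fixed point: otherwise $g=\tau=0$, whereas $g<0$ on $S$. By Lemma 3.6, $\tau$ is resolvable. As $\tau\ge0$, its differential vanishes on $S$. We take $z(X)=H(X,\tau(X))$. ∎

*Proof of Theorem 5.1.* Let $F\subseteq I^\circ$ be relatively closed and definable, of dimension $k<n$. Outside a closed subset of smaller dimension, $F$ is a finite disjoint union of relatively open pieces of the following form. After a permutation of the coordinates, each piece is the graph of an explicit map with bounded differential on an open subset of $\mathbb R^k$. To obtain this, partition according to the largest Plücker coordinate of the tangent space, then use cell decomposition and Remark 3.2(3).

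Iterating, we get closed sets
$$\emptyset=F_0\subset F_1\subset\dots\subset F_s=I^\circ\setminus\Omega$$
such that each $S_i=F_i\setminus F_{i-1}$ is such a graph.

Suppose that $M\to I$ is admissible, with $M^\circ=I^\circ\setminus F_{i-1}$. Then $S_i$ is closed in $M^\circ$. By Lemma 5.4 and Proposition 5.3, its closure becomes a centre after a boundary transformation. Blowing it up gives a manifold with interior $I^\circ\setminus F_i$. After $s$ steps the interior is $\Omega$, and we apply Theorem 4.1 to $W$. ∎

**5.5 Remark.** The graphs $S_i$ can be chosen compatible with a given definable set $D\subseteq I^\circ$. If $D\cap\Omega$ is a union of components of $\Omega$, then $D$ is the disjoint union of these components and of the interiors of some of the centres. This is the global form of the description of $D$ by diffeomorphic images of sub-quadrants in [RS].

## 6 Smooth definable functions

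Theorem 5.1 makes resolvable functions meromorphic. It remains to treat functions which are only assumed to be smooth. Let $U\subseteq I^\circ$ be definable and open, and let $f:U\to\mathbb R$ be definable and $\mathcal C^\infty$. Put
$$d=\min\big(1/2,\operatorname{dist}(\cdot,\mathbb R^n\setminus U)\big).$$

**6.1 Proposition.** *There is a finite set $W$ of weights on $U$ with the following property. For every germ $\gamma$ adapted to $W$ and every $L$, there is a meromorphic germ $u_L$ with*
$$f\circ\gamma-u_L\lesssim(d\circ\gamma)^L.$$
*If $\mathcal A$ is convergent, then $f$ is resolvable.*

We need two lemmas. The point of the first is that the exponent is linear in the order of differentiation.

**6.2 Lemma.** *There is $w$ such that $\partial^\beta f\lesssim d^{-w(|\beta|+1)}$ on $U$ for every $\beta\in\mathbb N^n$, with constants depending on $\beta$.*

*Proof.* Extend $f$ by $0$ and $d$ by $1$ outside $U$. Let $\Omega$ be a dense finite union of disjoint open cells, each inside $U$ or disjoint from it, on which $f$ is explicit. By Theorem 5.1 and Remark 2.4, there is an admissible $M\to I$ with interior $\Omega$ on which $f$ is meromorphic and $d\asymp\prod\varphi_i^{\alpha_i}$, with $\alpha_i\ge0$.

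By Remark 2.6 there is $w_0$ such that $\rho^{w_0(|\beta|+1)}\partial^\beta f$ is regular for all $\beta$. Consider a component of $M$ whose interior lies in $U$. Let a boundary coordinate $\varphi_i$ with $\alpha_i=0$ tend to zero, the other coordinates being fixed. The image tends to a point of $U$, so $\partial^\beta f$ stays bounded. By Lemma 2.2(1),
$$\Big(\prod_{\alpha_i>0}\varphi_i\Big)^{w_0(|\beta|+1)}\partial^\beta f$$
is regular, hence bounded. This proves the estimate on $U\cap\Omega$, and it extends to $U$ by continuity. ∎

For a function $0<r(b)\le1/2$ on a set $B$ and an integer $e\ge1$, define the *cusp*
$$\{(b,\eta)\in B\times\mathbb R^c:\ 0<\eta_1<r(b),\ \ 0<\eta_{j+1}<\eta_j^e\ \ (j<c)\}.$$
It shrinks when $r$ decreases or $e$ increases.

**6.3 Lemma.** *Given finitely many definable functions on $B\times\mathbb R^c$, there is a finite definable partition of $B$ with a definable cusp over each piece. On this cusp each function is either identically zero or $\asymp a(b)\eta^\alpha$, with $a>0$ definable and $\alpha\in\mathbb K^c$.*

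*Proof.* By (P), the space of $(b,\eta_1,\dots,\eta_{c-1})$ has a finite definable partition with the following property. Over each piece, each function is zero or $\asymp a\eta_c^{\alpha_c}$ for $0<\eta_c<h$, where $a,h$ are positive definable functions on the piece.

If $c=1$, take $r=\min(h,1/2)$. Otherwise apply induction to the functions $a,h$ and to the characteristic functions of the pieces. On the resulting cusp, $h\ge a'(b)\eta_1^{\beta_1}\cdots\eta_{c-1}^{\beta_{c-1}}$ for some positive definable $a'$. This is at least $\eta_{c-1}^e$ once $r\le a'$ and $e$ is large. ∎

*Proof of Proposition 6.1.* By Lemma 3.3 it suffices to cover $U$ by finitely many definable open sets on which the conclusion holds, with the same function $d$.

Let $S\subseteq U$ be, after a permutation of the coordinates, the graph of an explicit map $\theta$ on an open set $B\subseteq\mathbb R^{n-c}$. By descending induction on dimension, it is enough to cover such an $S$ up to a set of smaller dimension. We may therefore partition $B$ and discard nowhere dense subsets. The case $c=0$ is Remark 3.2(3), so let $c\ge1$.

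Put $\tilde f(b,\eta)=f(b,\theta(b)+\eta)$ and $d_0(b)=d(b,\theta(b))$. The coordinate $\eta=X''-\theta(X')$ is resolvable. Apply Lemma 6.3 to the characteristic functions of the open cells on which $\tilde f$ is explicit, and to its witnesses on these cells, extended by zero.

We may thus assume that $\tilde f$ is resolvable on a cusp over $B$, with witnesses $\asymp a_i(b)\eta^{\alpha_i}$. We may also assume that $r$ and the $a_i$ are explicit and that $r\le d_0/(2n)$. Parametrise the cusp by
$$\eta_1=r(b)s_1,\qquad\eta_{j+1}=\eta_j^es_{j+1},\qquad0<s_j<1.$$
Then $\eta_j=r_j(b)s^{E_j}$, where $r_j=r^{e^{j-1}}$ and the $E_j\in\mathbb N^c$ are the rows of a unipotent matrix $E$.

Let $\gamma(x,y)$ be a germ in $B$ adapted to $r$, the witnesses of $r$, and the $a_i$. Adjoin $s_1,\dots,s_c$ as boundary variables. We obtain a germ in the cusp adapted to the witnesses of $\tilde f$, so
$$F(x,y,s)=\tilde f\big(\gamma,(r_j(\gamma)s^{E_j})_j\big)$$
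is meromorphic.

The operators $\eta_j\partial/\partial\eta_j$ are constant linear combinations of the $s_i\partial/\partial s_i$. Hence every $\partial_\eta^\beta\tilde f$ also becomes meromorphic in $(x,y,s)$. It stays bounded as any $s_i\to0$, because $f$ is smooth on $U$. By Lemma 2.2(1) we can set $s=0$. Thus *all* the germs $\partial_\eta^\beta\tilde f(\gamma,0)$ are meromorphic, for one finite set of witnesses.

*The general case.* Let $w\ge1$ be as in Lemma 6.2, and consider the open neighbourhood $\{b\in B,\ |\eta|<d_0(b)^{w+1}\}$ of $S$. On it $d\asymp d_0$, and Taylor's formula gives
$$\tilde f(b,\eta)-\sum_{|\beta|<L}\partial^\beta_\eta\tilde f(b,0)\frac{\eta^\beta}{\beta!}\ \lesssim\ |\eta|^Ld^{-w(L+1)}\ \lesssim\ d^{L-w}.$$
Along any germ adapted to the above weights and to the witnesses of $\theta$, the Taylor polynomial is meromorphic. This proves the first assertion.

*The convergent case.* For a suitable $\alpha$, the germ $x^\alpha F$ is the sum of a convergent series, with possibly non-integer exponents in $x$ and $s$. Let $F_\beta(x,y)$ be the coefficient of $s^{\beta E}$. On a fixed small polyradius the series norms satisfy $\|F_\beta\|\le C^{|\beta|+1}$, since $|\beta E|\lesssim|\beta|$. Hence
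$$H(x,y,\eta')=\sum_{\beta\in\mathbb N^c}F_\beta(x,y)\,\eta'^\beta$$
is a regular germ in which the $\eta_j'$ are *interior* variables.

Fix a small $(x,y)$ in the interior. By uniqueness of expansions in $s$, the $F_\beta(x,y)$ are the Taylor coefficients of $\eta'\mapsto x^\alpha\tilde f(\gamma,(r_j(\gamma)\eta_j')_j)$. In a polynomially bounded o-minimal structure, a smooth definable function on a connected open set which is flat at one point vanishes identically [Mi]. Therefore
$$x^\alpha\tilde f\big(\gamma,(r_j(\gamma)\eta'_j)_j\big)=H(x,y,\eta')\tag{5}$$
on a ball in $\eta'$ which does not depend on $(x,y)$. Taking for $S$ a single point shows, in particular, that $f$ is regular at every point of $U$.

Let $\omega$ be a gauge on $B$, and consider the neighbourhood $\{b\in B,\ |\eta_j|<r_j(b)\omega(b)\ \forall j\}$ of $S$. Let $(\gamma,\eta)$ be a germ in it which is adapted to $\omega$ and to the weights used above. The germs $\eta_j'=\eta_j/r_j(\gamma)$ are meromorphic and bounded, hence regular.

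If $\omega\circ\gamma\to0$, they vanish at the origin, and (5) shows that $\tilde f(\gamma,\eta)$ is meromorphic. Otherwise $(\gamma,\theta\circ\gamma+\eta)$ is regular and converges to a point of $U$, at which $f$ is regular. So $f$ is resolvable on this neighbourhood. ∎

### Proof of Theorems A and B

*Proof of Theorem A.* Adjoin to $U$ finitely many disjoint open cells in $I^\circ\setminus\overline U$, with dense union in that set. Choose them so that on each cell the $f_i$ are explicit and of constant sign, and the characteristic functions of the $D_i$ are constant. We obtain a dense open set $\Omega$, and $U$ is a union of its components.

Write each $D_i\setminus\Omega$ as a boolean combination of closed definable subsets of $I\setminus\Omega$. Apply Theorem 5.1 to the following weights, each extended by $1$ to the components where it is not defined:

- the distances to those of these closed sets which are nonempty, including $I\setminus\Omega$;
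- the nonzero $|f_i|$, and the function $d$;
- the witnesses of the $f_i$ on the new cells;
- the weights given on $U$ by Proposition 6.1.

Each distance function is continuous on $M$ and weakly normal. Its zero set is therefore locally a union of faces $x_j=0$. The interior of a small box lies in one component of $\Omega$. Together these facts prove statement 1.

On the components belonging to the new cells, each nonzero $f_i$ is meromorphic and weakly normal, hence normal.

On the other components $d$ tends to zero on the whole boundary, so all its local exponents are positive. Let $f_i\asymp x^\alpha$ near a point of such a component. By Proposition 6.1, for every $L$ there is a meromorphic germ $u_L$ with
$$x^{-\alpha}f_i-u_L\lesssim(x_1\cdots x_m)^L.$$
The germ $u_L$ is bounded, hence regular. So $x^{-\alpha}f_i$ is asymptotically regular and bounded away from zero. This proves statement 2.

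If the $f_i$ are resolvable on $U$, we include their witnesses, and the units are then regular. By Proposition 6.1 this applies when $\mathcal A$ is convergent. By Remark 3.2(3) and Lemma 3.3 it also applies, for any $\mathcal A$, when $U$ lies in a dense union of open cells on which the $f_i$ are explicit. ∎

*Proof of Theorem B.* By Theorem 5.1 there is an admissible $M\to I$ with interior $\Omega=I^\circ\setminus(\overline S\setminus S)$. The submanifold $S$ is closed in $\Omega$. If $c=0$ we are done, so let $c\geq1$.

Let $\nu:T\to S$ be the normal projection on a definable tubular neighbourhood $T\subseteq\Omega$. For each set $\alpha$ of $c$ coordinates, let $\mathrm{pr}_\alpha$ be the corresponding projection, and put $z_\alpha(X)=\mathrm{pr}_\alpha(X-\nu(X))$. These maps are smooth and definable, hence resolvable by Proposition 6.1.

Let $O_\alpha$ be the set of $X\in T$ such that $\mathrm{pr}_\alpha$, restricted to the normal space at $\nu(X)$, has determinant larger than $2^{-n}$ in absolute value. The squares of these determinants sum to $1$, so the $O_\alpha$ cover $S$. On $S\cap O_\alpha$ the differential of $z_\alpha$ is bounded and has a bounded right inverse. Proposition 5.3 completes the proof. ∎
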